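# Finitely correlated states and the inverse-square decay of quantum conditional mutual information

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every finitely correlated state of a spin chain, pure or mixed, the quantum conditional mutual information of consecutive intervals $A,B,C$ is shown to be at most $Q(\ln|B|)^4/|B|^2$. The constant $Q$ does not depend on the three lengths, and no injectivity, ergodicity or genericity is assumed. This extends the approximate Markov property of uniform matrix product states to all their locally purified mixed analogues. The exponent 2 is attained by free-fermion states and is therefore optimal. For injective matrix product states we also give matching upper and lower bounds at every distance.

## I. Introduction

Consider a translation-invariant state of a spin chain and three consecutive intervals $A$, $B$, $C$. The quantum conditional mutual information (QCMI)

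$$I(A:C|B)=S(\rho_{AB})+S(\rho_{BC})-S(\rho_B)-S(\rho_{ABC})$$

is non-negative by strong subadditivity [1]. When it is small, $C$ can be reconstructed from $B$. Precisely, for any tripartite state there is a channel $\Lambda$ from $B$ to $BC$ such that [2]

$$\|\rho_{ABC}-\Lambda(\rho_{AB})\|_1\le 2\sqrt{I(A:C|B)}.\tag{1}$$

We study the decay of QCMI with $|B|$ in the $C^*$-finitely correlated states (FCS) of Fannes, Nachtergaele and Werner [3]. The purely generated FCS are the infinite uniform matrix product states (iuMPS). A general FCS is obtained from an iuMPS by discarding part of each spin. The class consists of the stationary locally purified matrix product density operators, and it contains every stationary finite hidden Markov process.

For iuMPS, Svetlichnyy and Kennedy [4] proved exponential decay, and Svetlichnyy, Mittal and Kennedy [5] found the optimal rate. These arguments rely on the bounded rank of the reduced density operators, which is lost for mixed states.

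For mixed states, exponential decay is known under additional hypotheses. Chen, Kato and Brandão [6] treated generating channels that have a forgetful component, and bistochastic ones with trivial correctable algebra. Hirche, George, Nuradha and Wilde [7] treated channels with full-rank Choi matrices. Travers [8] treated path-mergeable classical processes.

Some hypothesis is necessary. Newsom and Levin [9] found a depth-two circuit of local channels whose output has QCMI of order $|B|^{-2}$. Negari, Zou and Hsieh [10] independently found power laws of the same origin. This leaves open how slow the decay can be. For clustering fermionic Gaussian states, with $A$ and $C$ of fixed size, Negari et al. [11] proved a bound $O(1/|B|)$. We know of no published rate valid for all FCS.

The goal of this paper is to determine the universal exponent. We prove that it is 2, so that the example of Ref. [9] has the slowest possible decay, up to logarithms.

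Unlike Refs. [4,5], we construct no approximating Markov chain. We write QCMI as an integral of squared projection errors, and estimate each error in two ways: through the spins, and through the discarded environment. A weak reset of the memory combines the two estimates. The main difficulty is that the memory may hold information that neither the spins nor the environment ever reveal. Lemmas III.3 and III.4 deal with this.

Several tools are borrowed. The quadratic description of relative entropy goes back to Pusz and Woronowicz and to Kosaki [12]. Lemma III.1 is a finite-dimensional form of standard arguments from modular theory [13]. Observable and reachable subspaces come from realization and filtering theory [3,14], and the reset plays the role of the forgetful component of Ref. [6].

Section II fixes notation. Section III states and proves the main theorem, and Section IV concludes. The appendices contain the proof of Lemma III.1, the example showing optimality, and the bounds for injective iuMPS.

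## II. Theoretical formulation

Let $\mathcal H_s$, $\mathcal H_E$ and $\mathcal H_M$ be the finite-dimensional spaces of one spin, its environment, and the memory. Put $d=\dim\mathcal H_M$. Let $V:\mathcal H_M\to\mathcal H_s\otimes\mathcal H_E\otimes\mathcal H_M$ be an isometry, and let $V_n$ be its $n$-fold iterate, each factor acting on the current memory. Define

$$\mathcal N^n(X)=\mathrm{tr}_E(V_nXV_n^\dagger),\qquad \mathcal N_c^n(X)=\mathrm{tr}_s(V_nXV_n^\dagger),\qquad \Phi_n=\mathrm{tr}_M\circ\mathcal N^n .$$

Here $\mathrm{tr}_E$ and $\mathrm{tr}_s$ remove all $n$ copies. Maps on the memory act as the identity on any other tensor factor.

Let $\sigma$ be a density operator fixed by the transfer channel $\mathcal E=\mathrm{tr}_s\circ\mathcal N^1$. The FCS generated by $(V,\sigma)$ has reduced density operators $\rho_n=\Phi_n(\sigma)$. It is an iuMPS when $\mathcal H_E=\mathbb C$. Restricting the memory to the support of $\sigma$, we may assume that its least eigenvalue $\sigma_{\min}$ is positive [3]. We write $\rho_{AM}=\mathcal N^{|A|}(\sigma)$ for the joint state of an interval and the memory at its right end.

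Put $S_n=S(\rho_n)$ and $S_0=0$. By strong subadditivity, $S_{n+1}-S_n$ decreases to the entropy density $\bar s$, and QCMI increases with $|A|$ and $|C|$. Hence

$$g_n:=\sup_{|A|,|C|;\ |B|=n}I(A:C|B)=\sum_{m\ge n}(S_{m+1}-S_m-\bar s).\tag{2}$$

The symbols $\lesssim$ and $O(\cdot)$ hide constants that depend only on $V$ and $\sigma$. We use two elementary facts.

* If $Y=\sum_j y_j\otimes X_j$, with $X_j$ fixed linearly independent memory operators, then $\|y_j\|_1\lesssim\|Y\|_1$, whatever the dimension of the first factor.
* The Weyl unitaries $U_1=\mathbb 1,U_2,\dots,U_{d^2}$ on $\mathcal H_M$ satisfy $\sum_pU_pYU_p^\dagger=d\,\mathrm{tr}_M(Y)\otimes\mathbb 1$. Every linear map on $\mathcal B(\mathcal H_M)$ is a linear combination of the maps $X\mapsto U_pXU_q$.

The second fact gives $\rho_{AM}\le d\,\rho_A\otimes\mathbb 1$, and therefore

$$\rho_{AM}\le\kappa_0\,\rho_A\otimes\sigma,\qquad \kappa_0=d/\sigma_{\min}.\tag{3}$$

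## III. Main theorem and its proof

**Theorem III.1.** *For every finitely correlated state there is a constant $Q$ such that, for all consecutive intervals $A,B,C$ with $|B|\ge2$,*

$$I(A:C|B)\le Q\,\frac{(\ln|B|)^4}{|B|^2}.$$

*The exponent 2 cannot be increased.*

**Remarks.**

1. Optimality follows from examples of the kind found in Refs. [9,10]. Appendix B gives an exactly solvable one with $d=2$ and $g_n\ge\zeta(3)/[4(n+1)^2]$.
2. By (1), the recovery error is $O(\ln^2|B|/|B|)$, uniformly in $A$ and $C$. If an interval is shielded on both sides by buffers of length $n$, the chain rule bounds its QCMI by $2g_n$.
3. By (2), $S_n=n\bar s+g_0-O(n^{-2}\ln^4n)$. The terms of (2) decrease, so $S_{n+1}-S_n-\bar s=O(n^{-3}\ln^4n)$. Both exponents are attained in Appendix B.
4. Appendix C shows that the exponential rate of Ref. [5] is attained by every injective iuMPS, and gives a bound valid for all $|B|$.

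### A. QCMI as an integral of projection errors

For a Hilbert space $\mathcal H$, we use pairs of vectors with the inner product

$$\langle(\phi,\psi),(\phi',\psi')\rangle=\langle\phi,\phi'\rangle+\langle\psi',\psi\rangle .$$

This is the Hilbert space $\mathcal H\oplus\overline{\mathcal H}$. An operator on $\mathcal H$ acts on both entries. Given $\xi,\eta\in\mathcal H$, put

$$G(a)=(a\xi,a^\dagger\eta),\qquad G'(f)=(f\eta,-f^\dagger\xi),\qquad \mu^2=\|\xi\|^2+\|\eta\|^2 .$$

Then $\|G(a)\|\le\mu\|a\|$ and $\|G'(f)\|\le\mu\|f\|$. Moreover, $G(a)\perp G'(f)$ whenever $a$ and $f$ act on different tensor factors.

For positive operators $P=\sum_ip_i|u_i\rangle\langle u_i|$ and $P'=\sum_jp'_j|w_j\rangle\langle w_j|$, define

$$H(P,P')=\sum_{i,j:\,p_i>0}\frac{p_ip_j'}{p_i+p_j'}\,|\langle w_j|u_i\rangle|^2\ \le\ \min(\mathrm{tr}P,\mathrm{tr}P').$$

Termwise integration shows that, for states with $\mathrm{supp}\,P\subseteq\mathrm{supp}\,P'$, the relative entropy is

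$$D(P\|P')=\int_0^\infty\Big[\frac t{1+t}-H(tP,P')\Big]\frac{dt}{t^2}.\tag{4}$$

**Lemma III.1.** *Let $\xi,\eta\in\mathcal X\otimes\mathcal Y$ have marginals $P,P'$ on $\mathcal X$. There are $z\in\mathcal B(\mathcal X)$ and $e\in\mathcal B(\mathcal Y)$ such that*

$$(\xi,0)=G(z)+G'(e),\qquad\|G'(e)\|^2=H(P,P'),\qquad\|e\|\le\tfrac12 .$$

*If $P\le\kappa P'$, then also, with an absolute constant $c_0$ and for all $0<\alpha\le\frac12$,*

$$\|z\|\le\tfrac12\sqrt\kappa,\qquad\|G(z)\|^2\le\kappa\,\mathrm{tr}P,\qquad\|e\|\le c_0\,\alpha^{-1/2}\kappa^{1/2-\alpha}.$$

The proof is in Appendix A.

We now introduce the chain. For finite-dimensional spaces $\mathcal X_0,\mathcal Y_0$ and $0\le k\le N$, let

$$\mathcal X_k=\mathcal X_0\otimes\mathcal H_s^{\otimes k},\qquad\mathcal Y_k=\mathcal Y_0\otimes\mathcal H_E^{\otimes k},\qquad\mathcal H_k=\mathcal X_k\otimes\mathcal Y_k\otimes\mathcal H_M,\qquad\mathcal A_k=\mathcal B(\mathcal X_k).$$

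Identify $\mathcal H_k$ with its image in $\mathcal H_N$ under $V_{N-k}$. Let $\Pi_k$ be the projection onto this image, with $\Pi_k=\mathbb 1$ for $k\ge N$. Fix $\xi,\eta\in\mathcal H_0$.

An operator $a$ on $\mathcal X_m\otimes\mathcal H_M$ acts in $\mathcal H_m$. For $k\le m$,

$$\Pi_kG(a)=G(V_{m-k}^\dagger aV_{m-k}).\tag{5}$$

The same holds for $G'(f)$ with $f$ on $\mathcal Y_m\otimes\mathcal H_M$. An operator on $\mathcal X_k$ or $\mathcal Y_k$ alone commutes with all later copies of $V$, so it may be applied at any later step.

Fix a pair $v$ in the range of $\Pi_0$. Choose $z_k\in\mathcal A_k$ so that $G(z_k)$ is the orthogonal projection of $v$ onto $G(\mathcal A_k)$. These subspaces increase with $k$. Put $r_k=v-G(z_k)$ and

$$\Delta_k=\|G(z_N-z_k)\|^2=\langle r_k,G(z_N-z_k)\rangle=\|r_k\|^2-\|r_N\|^2 .$$

The sequence $\Delta_k$ is non-increasing.

For $t>0$, the **physical choice** of these data is the following. We take $\mathcal X_0=\mathcal H_A$, let $\xi$ and $\eta$ purify $t\rho_{AM}$ and $\rho_A\otimes\sigma$, set $v=(\xi,0)$, and take $z_k$ from Lemma III.1. Then $\mu^2=1+t$. With $|B|=n$ and $|B|+|C|=N$,

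$$I(A:C|B)=D(\rho_{ABC}\|\rho_A\otimes\rho_{BC})-D(\rho_{AB}\|\rho_A\otimes\rho_B)=\int_0^\infty\Delta_n(t)\,\frac{dt}{t^2}.\tag{6}$$

The inequality (3) is preserved by completely positive maps, so Lemma III.1 gives

$$\|r_k\|^2\le\min(t,1),\qquad\Delta_k\le\min(t,1,\kappa_0t^2),\qquad\|z_k\|\le\tfrac12\sqrt{\kappa_0t}.\tag{7}$$

### B. An estimate through the spins

Define the operator $Y_k$ on $\mathcal X_k\otimes\mathcal H_M$ by

$$\mathrm{tr}(Y_ka)=\langle r_k,G(a)\rangle .$$

Then $\|Y_k\|_1\le\mu\|r_k\|$. Also $\mathrm{tr}_MY_k=0$, because $r_k\perp G(\mathcal A_k)$.

We need three subspaces of $\mathcal B(\mathcal H_M)$:

$$\mathcal K=\bigcap_L\ker\Phi_L,\qquad\mathcal R=\{\mathrm{tr}_A(a\rho_{AM}):A\text{ finite},\ a\in\mathcal B(\mathcal H_A)\},\qquad\mathcal D=\mathcal K\cap\mathcal R .$$

Thus $\mathcal K$ is invisible to future spins, and $\mathcal R$ is reachable from past spins. The set $\mathcal R$ is a subspace because, by stationarity, the spaces obtained for a fixed $|A|$ increase with $|A|$. The definitions show that $\mathcal N^1$ maps $\mathcal K$ into $\mathcal B(\mathcal H_s)\otimes\mathcal K$, and likewise for $\mathcal R$ and $\mathcal D$.

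The kernels of $\Phi_L$ decrease, so $\ker\Phi_{L_0}=\mathcal K$ for some $L_0\ge1$. Choose a basis $\{X_j\}$ of a complement of $\mathcal K$ which contains a basis of a complement of $\mathcal D$ in $\mathcal R$. Expand

$$Y_k=Y_k^0+\sum_jy_j\otimes X_j,\qquad Y_k^0\in\mathcal A_k\otimes\mathcal K,\tag{8}$$

and put $\theta_k=(\Delta_k-\Delta_{k+L_0})^{1/2}$.

**Lemma III.2.** *If $k+L_0\le N$, then $|\mathrm{tr}(y_ja)|\lesssim\theta_k\|G(a)\|$ for all $a\in\mathcal A_k$.*

*Proof.* The operators $\Phi_{L_0}(X_j)$ are linearly independent. Choose operators $b_j$ on $L_0$ spins with $\mathrm{tr}[b_i\Phi_{L_0}(X_j)]=\delta_{ij}$. By (5), and since $a\otimes b_j\in\mathcal A_{k+L_0}$,

$$\mathrm{tr}(y_ja)=\langle r_k,G(a\otimes b_j)\rangle=\langle G(z_{k+L_0}-z_k),G(a\otimes b_j)\rangle .$$

The first vector on the right has norm $\theta_k$. The second has norm at most $\|b_j\|\,\|G(a)\|$. ∎

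The part $Y_k^0$ is not controlled by Lemma III.2. For a stationary state it dies out.

**Lemma III.3.** *There is $c>0$ such that $\|\mathcal N^L(Y)\|_1\lesssim\exp(-cL)\|Y\|_1$ for all $\mathcal X$ and all $Y\in\mathcal B(\mathcal X)\otimes\mathcal D$. For the physical choice, $Y_k^0\in\mathcal A_k\otimes\mathcal D$.*

*Proof.* Let $X=\mathrm{tr}_A(a\rho_{AM})\in\mathcal D$. Let $s_L$ be the conditional entropy of the memory given the $L$ preceding spins. This sequence is bounded, and it is non-increasing by strong subadditivity. Hence, for $|B|=L$,

$$I(A:M|B)=s_L-s_{L+|A|}\longrightarrow0\qquad(L\to\infty).$$

Take a channel $\Lambda$ from $B$ to $BM$ as in (1). We have $\mathcal N^L(X)=\mathrm{tr}_A(a\rho_{ABM})$, whereas

$$\mathrm{tr}_A[a\Lambda(\rho_{AB})]=\Lambda(\Phi_L(X))=0 .$$

Therefore $\|\mathcal N^L(X)\|_1\to0$.

Expanding in a basis of $\mathcal D$, we find $L'$ such that $\mathcal N^{L'}$ halves the trace norm on $\mathcal B(\mathcal X)\otimes\mathcal D$, for every $\mathcal X$. Since $\mathcal D$ is invariant, this can be iterated. Trace-norm contractivity covers the remaining steps.

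For the physical choice, direct evaluation gives

$$Y_k=t\,\mathcal N^{|A|+k}(\sigma)(\mathbb 1-z_k^\dagger)-z_k^\dagger\big(\rho_A\otimes\mathcal N^k(\sigma)\big).$$

As $z_k$ does not act on the memory, $Y_k\in\mathcal A_k\otimes\mathcal R$. Our choice of basis then gives $Y^0_k\in\mathcal A_k\otimes\mathcal D$. ∎

### C. Representing memory operators in the environment

Let $\mathcal T$ be the set of $x\in\mathcal B(\mathcal H_M)$ with the following property. There are operators $e_N$ on $\mathcal H_E^{\otimes N}\otimes\mathcal H_M$ and a constant $c_x$ such that $V_N^\dagger e_NV_N\to x$ and

$$\|(\mathbb 1-\Pi_j)e_NV_N\|^2+\|(\mathbb 1-\Pi_j)e_N^\dagger V_N\|^2\le\frac{c_x}{j+1}\qquad(0\le j\le N).\tag{9}$$

Here $\mathcal X_0$ and $\mathcal Y_0$ are trivial. Condition (9) says that $e_N$ barely disturbs the steps after $j$. The set $\mathcal T$ is a subspace closed under adjoints. Let $\mathcal T^\perp$ be its annihilator under the trace pairing.

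**Lemma III.4.** *If $X\in\mathcal T^\perp$, then $\|\mathcal N_c^N(X)\|_1\to0$ as $N\to\infty$.*

*Proof.* We may assume $X=X^\dagger$ and $\|X\|\le\frac12$. Take $\mathcal X_0=\mathbb C^d$ and $\mathcal Y_0=\mathbb C$. Let $\eta$ purify $\mathbb 1+X$, let $\xi$ purify $\mathbb 1-X$, and take $v=(\eta,0)$. Then $\mu^2=2d$.

Apply Lemma III.1 at step $k$, exchanging the two tensor factors and also the two vectors. It gives $z_k\in\mathcal A_k$ and $e_k\in\mathcal B(\mathcal Y_k\otimes\mathcal H_M)$, both independent of $N$, with

$$v=G(z_k)+G'(e_k),\qquad\|z_k\|\le\tfrac12 .$$

In particular $G(z_k)$ is the projection of $v$ onto $G(\mathcal A_k)$.

Put $\lambda=V_{N-k}^\dagger(z_N-z_k)V_{N-k}$. Then $\|\lambda\|\le1$ and $\Delta_k=\mathrm{tr}(Y_k\lambda)$. The term $Y_k^0$ in (8) contributes nothing, because $\Phi_{N-k}$ annihilates it. Lemma III.2, applied with $a=\mathrm{tr}_M(\lambda X_j)$, gives $\Delta_k\lesssim\theta_k$. Thus $\Delta_{k+L_0}\le\Delta_k-c'\Delta_k^2$ for some $c'>0$, and $1/\Delta_{k+L_0}\ge1/\Delta_k+c'$. It follows that

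$$\|G(z_N-z_j)\|^2\lesssim\frac1{j+1}\qquad(0\le j\le N).\tag{10}$$

Both $v$ and $G(z_j)$ lie in the range of $\Pi_j$, so

$$(\mathbb 1-\Pi_j)G'(e_N)=-(\mathbb 1-\Pi_j)G(z_N-z_j).$$

Since $\mathbb 1\pm X\ge\frac12$, any operator $y$ with domain $\mathcal H_M$ satisfies $\|y\|\le\sqrt2\|y\eta\|$ and $\|y\|\le\sqrt2\|y\xi\|$. Hence (10) implies (9), both for $e_N$ and for $\hat e_N=e_N-\frac12$.

Similarly, $\Pi_0G'(e_N)=v-\Pi_0G(z_N)$ and (10) show that $x_N=V_N^\dagger\hat e_NV_N$ is a Cauchy sequence. Its limit $x$ belongs to $\mathcal T$.

Finally, for every $f$ on $\mathcal Y_N\otimes\mathcal H_M$,

$$\langle G'(f),G'(\hat e_N)\rangle=\langle G'(f),v\rangle-\tfrac12\langle G'(f),G'(\mathbb 1)\rangle=\mathrm{tr}[f^\dagger\mathcal N_c^N(X)].$$

Taking the supremum over $\|f\|\le1$, and then taking $f=\hat e_N$, we obtain

$$\|\mathcal N_c^N(X)\|_1^2\le2d\,\|G'(\hat e_N)\|^2=2d\,\mathrm{tr}(x_N^\dagger X)\longrightarrow2d\,\mathrm{tr}(x^\dagger X)=0.\qquad∎$$

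### D. An estimate through the environment

From now on we use the physical choice. Define $W_k$ on $\mathcal Y_k\otimes\mathcal H_M$, and the numbers $\delta_{k,m}$, by

$$\mathrm{tr}(W_kf)=\langle G(z_N),G'(f)\rangle,\qquad\delta_{k,m}=\|(\Pi_m-\Pi_k)G(z_N)\| .$$

Neither changes if an element of $\mathcal A_k$ is subtracted from $z_N$. Consequently, for $k\ge n$,

$$W_N=0,\qquad\|W_k\|_1\le\mu\sqrt{\Delta_n},\qquad\sum_{l\ge n}\delta_{l,l+L}^2\le L\Delta_n .\tag{11}$$

The last bound holds because the projections $\Pi_{l+1}-\Pi_l$ are mutually orthogonal and each is counted at most $L$ times.

**Lemma III.5.** *There is a constant $N_0$ such that, for $n\ge2$ and $N\ge2n+N_0$,*

$$\sum_{k=n}^{2n-1}\|W_k\|_1^2\lesssim\mu^2\Delta_n\ln^2n .$$

*Proof.* For $k\le m\le N$ and $f$ on $\mathcal Y_m\otimes\mathcal H_M$, the rule (5) gives

$$\mathrm{tr}\big[(W_m-\mathcal N_c^{m-k}(W_k))f\big]=\langle G(z_N),(\Pi_m-\Pi_k)G'(f)\rangle.\tag{12}$$

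Let $x$ belong to a fixed basis of $\mathcal T$, with representatives $e_N$ as in (9). In (12) take $m=N$ and $f=f_0\otimes e_{N-k}$, where $f_0\in\mathcal B(\mathcal Y_k)$ has norm at most one. By (9),

$$\|(\mathbb 1-\Pi_{k+j})G'(f)\|\lesssim\mu(j+1)^{-1/2}.$$

Split $\mathbb 1-\Pi_k$ into the blocks $\Pi_{k+2^{i+1}-1}-\Pi_{k+2^i-1}$, $i\ge0$. Using $W_N=0$ and optimizing over $f_0$, we get

$$\|\mathrm{tr}_M(W_kx)\|_1\le O(\mu\,\ell_k)+\epsilon_{N-k}\|W_k\|_1,\qquad\ell_k=\sum_{i\ge0}2^{-i/2}\delta_{k+2^i-1,\,k+2^{i+1}-1}.\tag{13}$$

Here $\epsilon_j=\|x-V_j^\dagger e_jV_j\|$ tends to zero.

Consider the $i$th term of $\ell_k$. Its square, summed over $n\le k<2n$, is at most $\Delta_n$ by (11). It is also at most $n2^{-i}\Delta_n$, since each $\delta^2$ is at most $\Delta_n$. Minkowski's inequality gives

$$\Big(\sum_{k=n}^{2n-1}\ell_k^2\Big)^{1/2}\le\sqrt{\Delta_n}\sum_{i\ge0}\min\big(1,\sqrt{n2^{-i}}\big)\lesssim\sqrt{\Delta_n}\,\ln n.\tag{14}$$

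Now split $W_k$ into a part $W_k^0\in\mathcal B(\mathcal Y_k)\otimes\mathcal T^\perp$ and a remainder, expanded in operators dual to the basis of $\mathcal T$. The coefficients of the remainder are the operators bounded in (13). By Lemma III.4, there is a constant $L_1$ with $\|\mathcal N_c^{L_1}(W_k^0)\|_1\le\frac14\|W_k\|_1$.

Choose $N_0\ge L_1$ so large that the terms containing $\epsilon_{N-k}$ contribute at most $\frac14\|W_k\|_1$ to the remainder when $N-k\ge N_0$. Then (12), with $m=k+L_1$, yields

$$\|W_{k+L_1}\|_1\le\tfrac12\|W_k\|_1+O(\mu)\,(\ell_k+\delta_{k,k+L_1}).$$

Take the Euclidean norm over $n\le k<2n$. Bound the first $L_1$ values of $\|W_k\|_1$ by (11), and the source terms by (11) and (14). Absorbing the term with coefficient $\frac12$ proves the lemma. ∎

### E. A weak reset of the memory

Let $\beta$ be the smaller of the two bounds on $\|e\|$ in Lemma III.1, for $\kappa=\kappa_0t$ and $\alpha=1/(2+|\ln t|)$. Treating $t\le1$ and $t\ge1$ separately, we find

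$$\beta^2\mu^2\lesssim q(t):=t\,(2+|\ln t|).\tag{15}$$

**Lemma III.6.** *If $0<\tau\le1$ and $k+\max(L,L_0)\le N$, then*

$$\Delta_k\lesssim\frac{\theta_k^2}\tau+\sqrt\tau\,\beta\,\big(\|W_k\|_1+\mu\,\delta_{k,k+L}\big)+t\exp(-cL).$$

*Proof.* Put $m=k+L$. Let $\mathcal F$ be a register with orthonormal basis $|0\rangle,|1\rangle,\dots,|d^2\rangle$, and define $J:\mathcal H_k\to\mathcal H_m\otimes\mathcal F$ by

$$J=V_L\otimes|0\rangle+\sqrt\tau\sum_{p=1}^{d^2}V_LU_p\otimes|p\rangle,\qquad J^\dagger J=(1+d^2\tau)\mathbb 1 .$$

This map depolarizes the memory with weight of order $\tau$ and then runs the chain for $L$ steps. Let $\tilde G,\tilde G'$ be formed from $J\xi$ and $J\eta$.

Apply Lemma III.1 with the factors $\mathcal X_m\otimes\mathcal H_M$ and $\mathcal Y_m\otimes\mathcal F$. Its hypothesis holds with $\kappa=\kappa_0t$, by (3). Subtracting $JG(z_k)=\tilde G(z_k)$ and using (7), we obtain

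$$Jr_k=\tilde G(\zeta)+\tilde G'(e),\qquad\|\zeta\|\le\sqrt{\kappa_0t},\qquad\|e\|\le\beta.\tag{16}$$

Here $\zeta$ acts on $\mathcal X_m\otimes\mathcal H_M$, and $e$ acts on $\mathcal Y_m\otimes\mathcal F$. We treat the two terms in turn.

*The first term.* Put $\zeta_0=V_L^\dagger\zeta V_L$. Then $J^\dagger\zeta J=\zeta_0+d\tau\,\mathrm{tr}_M(\zeta_0)\otimes\mathbb 1$. Orthogonality in (16), together with $\mathrm{tr}_MY_k=0$, gives

$$\|\tilde G(\zeta)\|^2=\langle r_k,G(J^\dagger\zeta J)\rangle=\mathrm{tr}(Y_k\zeta_0)=\mathrm{tr}[\mathcal N^L(Y_k^0)\zeta]+\sum_j\mathrm{tr}(y_ja_j),$$

where $a_j=\mathrm{tr}_M(\zeta_0X_j)$.

By (7), $\|Y_k^0\|_1\lesssim\mu\|r_k\|\le\sqrt{2t}$. Lemma III.3 therefore bounds the first summand by $O(t\exp(-cL))$.

The operator $a_j\otimes\mathbb 1$ is a fixed linear combination of the operators $U_p\zeta_0U_q$, and

$$\|U_p\zeta_0U_q\xi\|\le\|\zeta V_LU_q\xi\|\le\tau^{-1/2}\|\zeta J\xi\| .$$

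The same argument applies to $a_j^\dagger$, $\zeta^\dagger$ and $\eta$. Hence $\|G(a_j)\|\lesssim\tau^{-1/2}\|\tilde G(\zeta)\|$. Applying Lemma III.2 and solving the resulting quadratic inequality, we get

$$\|\tilde G(\zeta)\|^2\lesssim\theta_k^2/\tau+t\exp(-cL).\tag{17}$$

*The second term.* Put $z=z_N-z_k$. We pair (16) with

$$\gamma=J\Pi_kG(z)+(\Pi_m-\Pi_k)G(z)\otimes|0\rangle .$$

The two summands are orthogonal, and $r_k$ lies in the range of $\Pi_k$. Thus

$$\|\gamma\|^2\le(1+d^2\tau)\Delta_k,\qquad\langle\gamma,Jr_k\rangle=(1+d^2\tau)\Delta_k.\tag{18}$$

Write $e=e_{00}\otimes|0\rangle\langle0|+e'$, where $\langle0|e'|0\rangle=0$ and $\|e'\|\le2\beta$. The $|0\rangle$ component of $\gamma$ is $\Pi_mG(z)$. The block $e_{00}$ therefore contributes $\langle G(z),G'(e_{00})\rangle$ to $\langle\gamma,\tilde G'(e)\rangle$. This vanishes, because $z$ and $e_{00}$ act on different factors.

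Every nonzero block of $e'$ meets a factor $\sqrt\tau$ in $J^\dagger e'J$, so $\|J^\dagger e'J\|\lesssim\sqrt\tau\beta$. For the same reason, the $|0\rangle$ component of $\tilde G'(e')$ has norm $O(\sqrt\tau\beta\mu)$. The first summand of $\gamma$ contributes exactly $\mathrm{tr}(W_kJ^\dagger e'J)$, and the second has norm $\delta_{k,m}$. Consequently

$$|\langle\gamma,\tilde G'(e)\rangle|\lesssim\sqrt\tau\,\beta\,\big(\|W_k\|_1+\mu\,\delta_{k,m}\big).\tag{19}$$

By (16) and (18),

$$\Delta_k\le\|\gamma\|\,\|\tilde G(\zeta)\|+|\langle\gamma,\tilde G'(e)\rangle|\le\tfrac12\Delta_k+O(\|\tilde G(\zeta)\|^2)+|\langle\gamma,\tilde G'(e)\rangle| .$$

Inserting (17) and (19) completes the proof. ∎

### F. The inverse-square bound

QCMI increases with $|C|$, so we may take $N$ as large as we wish in terms of $|B|$. All constants above are independent of $N$, $|A|$ and $t$.

Take $L=\lceil2\ln n/c\rceil$ in Lemma III.6, and average over $n\le k<2n$. On the left use $\Delta_{2n}\le\Delta_k$. On the right use $\sum_k\theta_k^2\le L_0\Delta_n$, the bounds (11) and (15), Lemma III.5, and the Cauchy–Schwarz inequality. The result is

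$$\Delta_{2n}\lesssim\frac{\Delta_n}{n\tau}+\sqrt{\frac\tau n}\,\sqrt{q(t)\Delta_n}\,\ln n+\frac t{n^2}.$$

Choose $\tau=n_*/n$, where the integer constant $n_*\ge2$ is so large that the first term contributes at most $\Delta_n/16$. Young's inequality bounds the second term by $\Delta_n/16+O(q(t)n^{-2}\ln^2n)$. For $n\ge n_*$ we conclude that

$$\Delta_{2n}\le\tfrac18\Delta_n+O\big(q(t)\,n^{-2}\ln^2n\big).$$

By (7), $\Delta_k\le q(t)$ for all $k$. Since $\frac18<\frac14$, induction along $n=2^in_*$ and monotonicity give

$$\Delta_n(t)\lesssim q(t)\,\frac{\ln^2n}{n^2}\qquad(2\le n\le|B|).\tag{20}$$

Now set $n=|B|$ in (6). Use (20) for $n^{-2}\le t\le n^2$, where $q(t)\lesssim t\ln n$, and use (7) elsewhere:

$$I(A:C|B)\lesssim\int_0^{n^{-2}}dt+\frac{\ln^3n}{n^2}\int_{n^{-2}}^{n^2}\frac{dt}t+\int_{n^2}^\infty\frac{dt}{t^2}\lesssim\frac{\ln^4n}{n^2}.$$

Together with Appendix B, this proves Theorem III.1. ∎

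## IV. Conclusion

Every finitely correlated state is an approximate quantum Markov chain, uniformly in the sizes of the outer regions. Its QCMI is at most $|B|^{-2}$ up to logarithms, and no larger exponent holds for the whole class. Discarding part of each spin of an iuMPS can thus turn exponential decay into a power law, but never into a power slower than the one found in Ref. [9].

We have not determined whether any logarithmic factor is necessary. The constant $Q$ depends on the generator, and the proof does not estimate it. Stationarity is used in Lemma III.3, so open chains with an arbitrary initial memory state are not covered.

## Appendix A: Proof of Lemma III.1

Take Schmidt decompositions $\xi=\sum_i\sqrt{p_i}\,u_i\otimes\hat u_i$ and $\eta=\sum_j\sqrt{p_j'}\,w_j\otimes\hat w_j$, with all $p_i>0$. Complete $\{w_j\}$ to an orthonormal basis of $\mathcal X$, with $p'_j=0$ for the added vectors. Define

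$$z=\sum_{i,j}\frac{p_i}{p_i+p_j'}\langle w_j|u_i\rangle\,|w_j\rangle\langle u_i|,\qquad e=\sum_{i,j:\,p'_j>0}\frac{\sqrt{p_ip_j'}}{p_i+p_j'}\langle w_j|u_i\rangle\,|\hat u_i\rangle\langle\hat w_j| .$$

Substitution gives

$$(\mathbb 1-z)\xi=e\eta,\qquad z^\dagger\eta=e^\dagger\xi,\qquad\|e\eta\|^2+\|e^\dagger\xi\|^2=H(P,P').$$

These are the asserted identities.

For the norms, use the Mellin formula

$$\frac1{1+x}=\frac12\int_{-\infty}^\infty\frac{x^{-\alpha-iy}}{\sin\pi(\alpha+iy)}\,dy\qquad(x>0,\ 0<\alpha<1)$$

with $x=p_i/p_j'$. It shows that the coefficient matrix of $e$ is, up to transposition, the matrix of

$$\frac12\int_{-\infty}^\infty\frac{P'^{-\omega}P^{\omega}}{\sin\pi(\alpha+iy)}\,dy,\qquad\omega=\tfrac12-\alpha-iy,\tag{A1}$$

where powers are taken on supports. For $\alpha=\frac12$ the numerator is a contraction, and $\int dy/\cosh\pi y=1$. Hence $\|e\|\le\frac12$.

Suppose that $P\le\kappa P'$. Operator monotonicity gives $\|P'^{-\omega}P^\omega\|\le\kappa^{\mathrm{Re}\,\omega}$ for $0\le\mathrm{Re}\,\omega\le\frac12$. For $0<\alpha\le\frac12$,

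$$|\sin\pi(\alpha+iy)|^2=\sin^2\pi\alpha+\sinh^2\pi y\ge4\alpha|\sinh\pi y| .$$

Since $|\sinh\pi y|^{-1/2}$ is integrable, (A1) gives $\|e\|\le c_0\alpha^{-1/2}\kappa^{1/2-\alpha}$.

The terms of $z$ with $p'_j=0$ now vanish. So $z$ equals the integral in (A1) with $\alpha=\frac12$ and $\omega$ replaced by $\frac12-iy$, which gives $\|z\|\le\frac12\sqrt\kappa$. Finally,

$$\|G(z)\|^2=\mathrm{tr}P-H(P,P')=\sum_{i,j}\frac{p_i^2}{p_i+p'_j}|\langle w_j|u_i\rangle|^2\le\mathrm{tr}(P^2P'^{-1})\le\kappa\,\mathrm{tr}P.\qquad∎$$

## Appendix B: Optimality of the exponent

The mechanism of this example, a quadratic zero in the occupation spectrum, and the Fourier method used to evaluate it are those of Ref. [9]; see also Ref. [10]. We include a version with an explicit generator and a closed formula.

Let the spin, environment and memory be qubits, viewed as fermionic modes through the Jordan–Wigner transformation. Keep the emitted spins to the left of the memory mode $m$. At each step, append on the right an occupied mode $a$ and an empty mode $b$. Apply the number-conserving Gaussian unitary whose output modes, in order, are

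$$c=\frac m{\sqrt2}+\frac{a-b}2,\qquad m'=\frac{a+b}{\sqrt2},\qquad f=\frac m{\sqrt2}-\frac{a-b}2 .$$

This unitary acts on the last three qubits only. It defines an isometry $V$ with spin $c$, new memory $m'$ and environment $f$. Since $f$ is the last qubit, tracing it out agrees with fermionic restriction.

The state $\sigma=\mathbb 1/2$ is stationary. The state $\rho_n$ is gauge-invariant and Gaussian, with

$$\langle c_j^\dagger c_k\rangle=\tfrac12\delta_{jk}+\tfrac14\delta_{|j-k|,1}.$$

This matrix has eigenvalues $\cos^2\frac{\pi j}{2(n+1)}$, $j=1,\dots,n$, and $S_n$ is the sum of their binary entropies [15].

Let $\phi(y)$ be the binary entropy of $\cos^2(y/2)$. Multiply the series $-\ln\sin^2(y/2)=2\ln2+2\sum_{k\ge1}k^{-1}\cos ky$ by $\sin^2(y/2)$, and add the translate by $\pi$. This gives the absolutely convergent expansion

$$\phi(y)=2\ln2-1-\sum_{k\ge1}\frac{\cos2ky}{k(4k^2-1)}.$$

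As $\phi(0)=0$, we have $S_n=\sum_{j=0}^n\phi\big(\pi j/(n+1)\big)$. Only the terms with $k$ divisible by $n+1$ survive this sum, so

$$S_n=(n+1)(2\ln2-1)-\sum_{l\ge1}\frac1{l\,[4l^2(n+1)^2-1]} .$$

By (2),

$$g_n=\sum_{l\ge1}\frac1{l\,[4l^2(n+1)^2-1]}\ \ge\ \frac{\zeta(3)}{4(n+1)^2}.$$

Hence Theorem III.1 fails for every exponent greater than 2.

## Appendix C: Injective matrix product states

Let $\mathcal H_E=\mathbb C$, and suppose that $\mathcal E^n$ converges to $\tilde{\mathcal E}(X)=\mathrm{tr}(X)\sigma$. Let $E$ and $\tilde E$ be the matrices of $\mathcal E$ and $\tilde{\mathcal E}$, and let $\|\cdot\|_2$ be the Hilbert–Schmidt norm.

**Proposition C.1.** *For every $n\ge1$,*

$$\tfrac12\sigma_{\min}^2\,\|E^n-\tilde E\|_2^2\ \le\ g_n\ \le\ \sigma_{\min}^{-1}\,\|E^n-\tilde E\|_2^2 .$$

*Proof.* Let $|\sqrt\sigma\rangle$ be the canonical purification of $\sigma$, and put $\omega_n=(\mathcal E^n\otimes\mathrm{id})(|\sqrt\sigma\rangle\langle\sqrt\sigma|)$. As noted in Ref. [5], $S_n=S(\omega_n)$. Both marginals of $\omega_n$ equal $\sigma$, and $\omega_n\to\sigma\otimes\sigma$. Thus $\bar s=0$, and (2) gives

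$$g_n=2S(\sigma)-S(\omega_n)=D(\omega_n\|\sigma\otimes\sigma).$$

Let $\Gamma$ be the Choi matrix of $\mathcal E^n-\tilde{\mathcal E}$. Then $\|\Gamma\|_2=\|E^n-\tilde E\|_2$ and

$$\omega_n-\sigma\otimes\sigma=(\mathbb 1\otimes\sqrt\sigma)\,\Gamma\,(\mathbb 1\otimes\sqrt\sigma).$$

Pinsker's inequality gives the lower bound. For the upper bound, $\ln x\le x-1$ gives $D(P\|P')\le\mathrm{tr}[(P-P')^2P'^{-1}]$. Hence

$$g_n\le\|(\sigma^{-1/2}\otimes\mathbb 1)\,\Gamma\,(\mathbb 1\otimes\sqrt\sigma)\|_2^2\le\sigma_{\min}^{-1}\|\Gamma\|_2^2.\qquad∎$$

Let $\nu>0$ be the largest modulus of an eigenvalue of $E$ other than 1, and let $K+1$ be the largest size of a Jordan block at that modulus. The proposition shows that $g_n$ has exact order $n^{2K}\nu^{2n}$. Ref. [5] proved the upper bound for large $n$, with a prefactor proportional to $d^3\sigma_{\min}^{-3}$, and showed that the rate is attained in one family of examples.

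## References

1. E. H. Lieb and M. B. Ruskai, J. Math. Phys. **14**, 1938 (1973).
2. O. Fawzi and R. Renner, Commun. Math. Phys. **340**, 575 (2015).
3. M. Fannes, B. Nachtergaele and R. F. Werner, Commun. Math. Phys. **144**, 443 (1992).
4. P. Svetlichnyy and T. A. B. Kennedy, *Decay of quantum conditional mutual information for purely generated finitely correlated states*, arXiv:2210.09387.
5. P. Svetlichnyy, S. Mittal and T. A. B. Kennedy, *Matrix product states and the decay of quantum conditional mutual information*, arXiv:2211.06794.
6. C.-F. Chen, K. Kato and F. G. S. L. Brandão, *Matrix product density operators: when do they have a local parent Hamiltonian?*, arXiv:2010.14682.
7. C. Hirche, I. George, T. Nuradha and M. M. Wilde, *Conditional contraction coefficients and their applications to quantum networks*, arXiv:2608.27171.
8. N. F. Travers, *Exponential bounds for convergence of entropy rate approximations in hidden Markov models satisfying a path-mergeability condition*, arXiv:1211.6181.
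9. D. C. Newsom and M. Levin, *An instability of the quantum Markov length*, arXiv:2610.12929.
10. A.-R. Negari, Y. Zou and T. H. Hsieh, *Instability of Markov chains under infinitesimal coherent dissipation*, arXiv:2610.18983.
11. A.-R. Negari, F. Salek, Z. Zimborás, A. Harrow, P. Hayden and J. Eisert, *Approximation theorems for fermionic Gaussian states*, arXiv:2610.01860.
12. W. Pusz and S. L. Woronowicz, Rep. Math. Phys. **8**, 159 (1975); H. Kosaki, J. Operator Theory **16**, 335 (1986).
13. S. Sakai, *C\*-Algebras and W\*-Algebras* (Springer, 1971); M. A. Rieffel and A. van Daele, Pacific J. Math. **69**, 187 (1977).
14. R. van Handel, *The stability of quantum Markov filters*, arXiv:0709.2216.
15. I. Peschel, J. Phys. A **36**, L205 (2003).
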